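\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fr}{{}^\frown}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\power}{\mathcal{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}

\title{Weak diamond and the weak GCH at inaccessible cardinals}
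\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{03E05, 03E35, 03E55}
\keywords{Weak diamond, weak GCH, Radin forcing, coherent sequences}

\begin{document}

\begin{abstract}
From a supercompact cardinal we construct a model in which $2^\nu<2^{\nu^+}$ for every infinite $\nu$, and the weak diamond fails at exactly one regular uncountable cardinal, which is strongly inaccessible. In another model with the same continuum function, the weak diamond holds at a strongly inaccessible cardinal and the diamond fails there. This answers a question of Garti and Shelah.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be regular and uncountable. Jensen's principle $\Diamond_\lambda$, \cite{Je}, asks for sets $S_\alpha\subseteq\alpha$ such that every $X\subseteq\lambda$ satisfies $X\cap\alpha=S_\alpha$ for stationarily many $\alpha$. Devlin and Shelah \cite{DS} isolated a weakening in which only one bit of information about $X\cap\alpha$ is predicted.

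\begin{definition}[The weak diamond]
$\Phi_\lambda$ says that for each $c:{}^{<\lambda}2\to2$ there is $g\in{}^\lambda2$ such that, for all $f\in{}^\lambda2$, the set $\{\alpha<\lambda:c(f\uhr\alpha)=g(\alpha)\}$ is stationary.
\end{definition}

At a successor cardinal this is a statement of cardinal arithmetic (see \cite{DS} and \cite[\S1]{BGH}):

\begin{proposition}[Successor cardinals]
\label{succ}
For every infinite cardinal $\nu$, $\Phi_{\nu^+}$ holds if and only if $2^\nu<2^{\nu^+}$.
\end{proposition}

The \emph{weak GCH} is the assertion that $2^\nu<2^{\nu^+}$ for all infinite $\nu$. So it says exactly that the weak diamond holds at all successor cardinals.

Woodin showed, by Radin forcing, that $\Diamond_\kappa$ can fail at a strongly inaccessible $\kappa$; his argument is reproduced in \cite{BN}. Ben-Neria, Garti and Hayut \cite{BGH} obtained the failure of $\Phi_\kappa$. They start from a measure sequence of length $\kappa^+$, derived from an embedding into a model of $2^\kappa=2^{\kappa^+}$. Golshani \cite{Go} made $\kappa$ the least inaccessible, and Ben-Neria \cite{BN} combined the failure with strong stationary reflection. Further models of $\neg\Diamond_\kappa$ were found by Ben-Neria and Zhang \cite{BZ1,BZ2}.

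In the model of \cite{BGH} we have $2^\alpha=2^{\alpha^+}$ for club many $\alpha<\kappa$. Thus the weak diamond has already failed unboundedly often below $\kappa$, and the proof uses precisely these failures. Our main result is that they are not needed. We assume throughout:
\begin{equation}
\tag{$*$}
\text{GCH holds, $\kappa$ is supercompact, and no cardinal above $\kappa$ is inaccessible.}
\end{equation}
This is consistent relative to a supercompact cardinal, \cite{Me}. It is a stronger large cardinal assumption than the one in \cite{BGH}.

\begin{theorem}[The weak GCH and $\neg\Phi_\kappa$]
\label{mtA}
Assume $(*)$. There is a cardinal preserving extension in which the weak GCH holds, $\kappa$ is strongly inaccessible and $\Phi_\kappa$ fails. In addition one may arrange either one of the following:
\begin{enumerate}
\item[$(a)$] $\Phi_\lambda$ holds for every regular uncountable $\lambda\neq\kappa$.
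\item[$(b)$] $\kappa$ is Mahlo.
\end{enumerate}
\end{theorem}

This does not mean that the failure of $\Phi_\kappa$ comes for free with Woodin's argument. Garti and Shelah \cite[Question 1.8]{GS} asked whether $\Phi_\kappa\wedge\neg\Diamond_\kappa$ is consistent at a strongly inaccessible cardinal. They proved this for a version of $\Phi_\kappa$ which allows $\kappa^+$ guessing functions. We give a full answer.

\begin{theorem}[Weak diamond without diamond]
\label{mtB}
Assume $(*)$. There is a cardinal preserving extension, with the same continuum function as in Theorem \ref{mtA}, in which $\kappa$ is strongly inaccessible, $\Phi_\kappa$ holds and $\Diamond_\kappa$ fails. Again one may arrange either $(a)$ or $(b)$.
\end{theorem}

Here is the idea behind Theorem \ref{mtA}. Given measures $\la U_\tau:\tau<\kappa^+\ra$, every $A\subseteq\kappa$ has a \emph{trace} $\{\tau:A\in U_\tau\}$, and one has to code the traces by subsets of $\kappa$. In \cite{BGH} this is done by coding all the subsets of $\kappa^+$ in the target model, which is impossible when $2^\kappa<2^{\kappa^+}$ there. Only $2^\kappa$ traces actually occur. But they cannot be listed in advance, because the measures have to reflect the list. We therefore build the list and the measures together. The list is a matrix with one row for each measure, and each row is generic when its measure comes to read it. By a chain condition, a trace then depends on boundedly many columns, and it can be copied into a later column. Breaking a circularity with a fresh coordinate is in the spirit of the work of Woodin and Hauser on diamond at the regular cardinals, \cite{Ha}.

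We do not obtain $\neg\Phi_\kappa$ with the full GCH, or at a weakly compact cardinal; see Section \ref{open}. For background on iterations and lifted embeddings we refer to \cite{Cu}. We use the Jerusalem convention, so $p\leq q$ means that $q$ is the stronger condition.

\section{Radin forcing and measure one sets}
\label{radin}

Our measures will come from different embeddings. Hence we use Mitchell's version \cite{Mi} of Radin forcing \cite{Ra}, which is based on coherent sequences. In this section $V$ is an arbitrary ground model.

\begin{definition}[Coherent sequences]
A \emph{coherent sequence} $\vec U$ assigns to every $\alpha\leq\kappa$ a possibly empty sequence $\vec U(\alpha)=\la U(\alpha,\tau):\tau<o(\alpha)\ra$ of normal measures on $\alpha$, such that
\[
[\beta\mapsto\vec U(\beta)]_{U(\alpha,\tau)}=\vec U(\alpha)\uhr\tau .
\]
Put $F(\alpha)=\bigcap_{\tau<o(\alpha)}U(\alpha,\tau)$ if $o(\alpha)>0$, and $F(\alpha)=\{\emptyset\}$ otherwise. We write $U_\tau$ for $U(\kappa,\tau)$.
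\end{definition}

By coherence, if $o(\alpha)>0$ and $A\in F(\alpha)$, then $F(\alpha)$-almost every $\beta$ with $o(\beta)>0$ satisfies $A\cap\beta\in F(\beta)$.

\begin{definition}[Radin forcing]
A condition in $\bR_\alpha$ is a finite sequence $p=\la(\alpha_i,A_i):i\leq n\ra$, where $\alpha_0<\dots<\alpha_n=\alpha$, $A_i\in F(\alpha_i)$, and $A_{i+1}\cap(\alpha_i+1)=\emptyset$. We let $p\leq q$ if every $\alpha_i$ occurs in $q$, and every pair $(\beta,B)$ of $q$ satisfies $\beta\in A_i\cup\{\alpha_i\}$ and $B\subseteq A_i$, for the least $i$ with $\beta\leq\alpha_i$. The extension is \emph{direct} if no ordinal is added. Let $\bR=\bR_\kappa$.

A \emph{stem} is the empty sequence or an element $s$ of some $\bR_\alpha$ with $\alpha<\kappa$; in the latter case $\max s=\alpha$. For $A\in F(\kappa)$, the condition $s\fr A$ is obtained by appending to $s$ the pair consisting of $\kappa$ and the part of $A$ above $s$. We write $s\Vdash^*\sigma$ if $s\fr A\Vdash\sigma$ for some $A\in F(\kappa)$.
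\end{definition}

For the rest of the section fix $\vec U$ with $\cf(o(\kappa))=\kappa^+$. If $G\subseteq\bR$ is generic, let $C$ be the set of ordinals below $\kappa$ which occur in $G$. For $\alpha\in C$, let $G_\alpha\subseteq\bR_\alpha$ consist of the initial segments, ending at $\alpha$, of members of $G$. The following facts are standard; see \cite{Mi} and \cite[\S5]{Gi}.

\begin{facts}
\label{facts}
\mbox{}
\begin{enumerate}
\item $\bR_\alpha$ is $\alpha^+$-cc and has size at most $2^\alpha$. Any sentence of the forcing language is decided by a direct extension of any given condition.
\item $\bR$ preserves cardinals and $C$ is a club in $\kappa$. An ordinal $\alpha\in C$ is a limit point of $C$ iff $o(\alpha)>0$. Each $G_\alpha$ is $\bR_\alpha$-generic.
\item Let $\nu<\kappa$. If $\delta$ is the largest limit point of $C$ with $\delta\leq\nu$, then every subset of $\nu$ in $V[G]$ lies in $V[G_\delta]$. If there is no such $\delta$, then it lies in $V$.
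\item Let $\alpha$ be $\kappa$ or a limit point of $C$. If $o(\alpha)<\alpha^+$, then $\alpha$ is singular in $V[G]$. If $\cf(o(\alpha))=\alpha^+$, then $\alpha$ is regular in $V[G]$.
\end{enumerate}
\end{facts}

Counting nice names with (1) and (3), we see that $\bR$ preserves the continuum function. In particular, $\kappa$ is strongly inaccessible in $V[G]$.

\begin{lemma}[Local decisions]
\label{local}
For each $\alpha<\kappa$ let $\Sigma_\alpha$ be a set of fewer than $\kappa$ sentences of the forcing language. There is $A^*\in F(\kappa)$ with the following properties.
\begin{enumerate}
\item If $s\in\bR_\alpha$, $\sigma\in\Sigma_\alpha$ and $s\Vdash^*\sigma$, then $s\fr A^*\Vdash\sigma$.
\item Suppose that $s_0\fr A^*\in G$ and that $\alpha\in C$ is above $s_0$. Then $\sigma\in\Sigma_\alpha$ holds in $V[G]$ iff $s\Vdash^*\sigma$ for some $s\in G_\alpha$.
\end{enumerate}
\end{lemma}

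\begin{proof}
We may assume that each $\Sigma_\alpha$ is closed under negation. For each $\alpha$, intersect sets which witness the fewer than $\kappa$ relevant instances of $s\Vdash^*\sigma$. Let $A^*$ be the diagonal intersection of the resulting sets. This gives (1). In the situation of (2), $s\fr A^*\in G$ for every $s\in G_\alpha$. By Facts \ref{facts}(1), densely many $s\in\bR_\alpha$ satisfy $s\Vdash^*\sigma$ or $s\Vdash^*\neg\sigma$, and (2) follows.
\end{proof}

The next lemma is due to Ben-Neria \cite[\S2]{BN} in the setting of measure sequences. We include a proof for coherent sequences.

\begin{lemma}[Clubs]
\label{clubs}
Let $\dot D$ be a name of a club in $\kappa$. There are $A^*\in F(\kappa)$, and a set $B$ which belongs to $U_\tau$ for all sufficiently large $\tau$, such that $s\fr A^*\Vdash\alpha\in\dot D$ whenever $\alpha\in B$ and $s\in\bR_\alpha$.

Consequently, if $Z\in U_\tau$ for unboundedly many $\tau<o(\kappa)$, then $Z\cap C$ is stationary in $V[G]$.
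\end{lemma}

\begin{proof}
Fix $\gamma<\kappa$. Let $S^\gamma_0$ be the set of nonempty stems $s$ with $s\Vdash^*\dot D\cap(\gamma,\max s)\neq\emptyset$. Let $S^\gamma_{n+1}$ be the set of nonempty stems $s$ for which
\[
W(s,\gamma,n)=\{\beta:s\fr(\beta,b)\in S^\gamma_n\text{ for some }b\}
\]
belongs to some $U_\tau$. By induction, each $S^\gamma_n$ is closed under direct extensions. Call $s$ \emph{good} if it lies in some $S_n^\gamma$.

We claim that every nonempty stem $s$ has a good extension in $\bR_{\max s}$. Suppose not. If $t$ is not good, then for $F(\kappa)$-almost all $\beta$ no stem $t\fr(\beta,b)$ is good. Let $A$ be the diagonal intersection of these sets. The stem of any extension of $s\fr A$ consists of an extension of $s$ in $\bR_{\max s}$, followed by finitely many pairs whose ordinals are in $A$. By induction on their number, it is not good. But some extension of $s\fr A$ has its stem in $S^\gamma_0$, a contradiction.

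Now let $\gamma$ vary. Take $A^*$ from Lemma \ref{local} for the sentences $\dot D\cap(\gamma,\alpha)\neq\emptyset$, $\gamma<\alpha$. Let $B$ be the set of $\alpha\in A^*$ such that:
\begin{itemize}
\item $o(\alpha)>0$ and $A^*\cap\alpha\in F(\alpha)$;
\item whenever $\gamma<\alpha$, $s\in S^\gamma_{n+1}$ and $\max s<\alpha$, the set $W(s,\gamma,n)\cap\alpha$ belongs to some $U(\alpha,\sigma)$.
\end{itemize}
There are only $\kappa$ triples $(s,\gamma,n)$, and $\cf(o(\kappa))>\kappa$. So by coherence $B\in U_\tau$ for all large $\tau$.

Let $\gamma<\alpha\in B$. Any condition of $\bR_\alpha$ extends to some $t\fr(\alpha,b)$ with $b\subseteq A^*$ and $t$ good for $\gamma$. If $t\in S^\gamma_{n+1}$, we can add a point of $b\cap W(t,\gamma,n)$ and obtain a condition of the same form with a stem in $S^\gamma_n$. Hence densely many conditions $t\fr(\alpha,b)\in\bR_\alpha$ have $b\subseteq A^*$ and $t\in S_0^\gamma$. For these, $t\fr(\alpha,b)\fr A^*$ extends $t\fr A^*$, and so forces $\dot D\cap(\gamma,\alpha)\neq\emptyset$. Therefore $s\fr A^*$ forces $\alpha$ to be a limit point of $\dot D$, for every $s\in\bR_\alpha$.

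For the last assertion, extend any given condition by a point of $Z\cap B$, and shrink its top set into $A^*$.
\end{proof}

\begin{lemma}[Woodin]
\label{woodin}
If $o(\kappa)<2^\kappa$, then $\Diamond_\kappa$ fails in $V[G]$.
\end{lemma}

\begin{proof}
Let $\dot S_\alpha$ be names of subsets of $\alpha$. Let $Y_\alpha$ be the set of $x\subseteq\alpha$ such that $s\Vdash^*\dot S_\alpha=\check x$ for some $s\in\bR_\alpha$. By the chain condition, $|Y_\alpha|\leq|\alpha|$ for infinite $\alpha$. Hence some $X\subseteq\kappa$ lies outside $\bigcup_{\tau<o(\kappa)}[\alpha\mapsto Y_\alpha]_{U_\tau}$. Then $\{\alpha:X\cap\alpha\notin Y_\alpha\}\in F(\kappa)$. By Lemma \ref{local} and density, $S_\alpha\neq X\cap\alpha$ on a tail of $C$.
\end{proof}

The last lemma of this section reduces the failure of $\Phi_\kappa$ to a property of the filter $F(\kappa)$. The coding of local names by antichains follows \cite{BGH}.

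\begin{lemma}[From the filter to the club]
\label{transfer}
Suppose that there are functions $c_\alpha:\power(\alpha)\to2$ such that for every $A\subseteq\kappa$ there is $X\subseteq\kappa$ with
\[
\{\alpha<\kappa:\ c_\alpha(X\cap\alpha)=1\Leftrightarrow\alpha\in A\}\in F(\kappa).
\]
Then $\Phi_\kappa$ fails in $V[G]$.
\end{lemma}

\begin{proof}
We identify sets with their characteristic functions. Work in $V$, and let $\alpha<\kappa$ be inaccessible. Fix a map $\pi_\alpha$ from $\power(\alpha)$ onto the set of antichains of $\bR_\alpha$. Using G\"odel pairing, view each $x\subseteq\alpha$ as a sequence $\la x^\xi:\xi<\alpha\ra$ of subsets of $\alpha$, and put $d_\alpha(x)=\{\xi<\alpha:c_\alpha(x^\xi)=1\}$.

In $V[G]$ define $c:{}^{<\kappa}2\to2$ as follows. For $x\in{}^\alpha2$ let $c(x)=0$ if $\alpha\in C$ is inaccessible in $V$, $x\in V$, and $\pi_\alpha(d_\alpha(x))$ meets $G_\alpha$. Otherwise let $c(x)=1$.

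Let $\dot g$ name a function from $\kappa$ to $2$. For each inaccessible $\alpha$ choose $y_\alpha\subseteq\alpha$ such that $\pi_\alpha(y_\alpha)$ is maximal among the antichains contained in the open set $\{s\in\bR_\alpha:s\Vdash^*\dot g(\alpha)=1\}$. For $\xi<\kappa$, apply the hypothesis to $\{\alpha:\xi\in y_\alpha\}$ and obtain $X_\xi$. Let $X\subseteq\kappa$ code $\la X_\xi:\xi<\kappa\ra$. By normality, $d_\alpha(X\cap\alpha)=y_\alpha$ for $F(\kappa)$-almost all $\alpha$.

By Lemma \ref{local} and density, all sufficiently large $\alpha\in C$ satisfy
\[
g(\alpha)=1\iff\pi_\alpha(y_\alpha)\cap G_\alpha\neq\emptyset\iff c(X\uhr\alpha)=0 .
\]
So $g$ is not a weak diamond function for $c$.
\end{proof}

\section{Preparing the ground model}
\label{prep}

From now on $V$ satisfies $(*)$. Fix a Laver function $\ell:\kappa\to V_\kappa$, \cite{La}. Thus for every $x$ and all large $\theta$ there is $j:V\to M$ with critical point $\kappa$, such that $j(\kappa)>\theta$, ${}^\theta M\subseteq M$ and $j(\ell)(\kappa)=x$.

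\begin{definition}[The posets at $\alpha$]
\label{posets}
Suppose that $\alpha$ is inaccessible and that GCH holds from $\alpha$ on. Let $\tau<\alpha^{++}$.
\begin{enumerate}
\item[$(\aleph)$] $\bA^\alpha=\Add(\alpha,\alpha^{++})$. A generic filter $a$ adds subsets $a_\xi$ of $\alpha$, for $\xi<\alpha^{++}$. Let $N_\xi$ be the set of antichains of the suborder $\Add(\alpha,\xi)$. A sequence $n\in{}^\alpha N_\xi$ names the set $n[a]=\{\beta<\alpha:n(\beta)\cap a\neq\emptyset\}$.
\item[$(\beth)$] $\bE^\alpha$ is the full support product $\prod_{1\leq k<\omega}\Add(\alpha^{+k},\alpha^{+k+2})$.
\item[$(\gimel)$] $\bL^\alpha$ consists of the partial functions $q$ on $\alpha^{++}$ with $|q|\leq\alpha$ and $q(\xi)\in N_\xi$.
\item[$(\daleth)$] A \emph{$\xi$-column of height $\tau$} is a pair $(n,x)$, where $n\in{}^\alpha N_\xi$ and $x$ is a partial function from $\tau$ to $N_\xi$ with $|x|\leq\alpha$. The poset $\bM^\alpha(\tau)$ consists of the partial functions $p$ on $\alpha^{++}$ with $|p|\leq\alpha$, such that each $p(\xi)$ is a $\xi$-column of height $\tau$.
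\end{enumerate}
The last two posets are ordered by inclusion, and we identify their generics with total functions on $\alpha^{++}$. A generic for $\bL^\alpha$ is called a \emph{row}. Let
\[
\bQ^\alpha(\tau)=\bA^\alpha\times\bE^\alpha\times\bM^\alpha(\tau)\times\bL^\alpha .
\]
\end{definition}

The column $(n,x)$ should be read as an instruction: copy the trace of $n[a]$, except at the rows in $\dom(x)$, where $x$ gives the entry.

The posets $\bE^\alpha$, $\bM^\alpha(\tau)$ and $\bL^\alpha$ are $\alpha^+$-closed. For each $\xi$ there are at most $\alpha^+$ elements of $N_\xi$, and at most $\alpha^+$ many $\xi$-columns of height $\tau$. So $\bM^\alpha(\tau)\times\bL^\alpha\times\bA^\alpha$ is $\alpha^{++}$-cc, by the $\Delta$-system lemma. This remains true after forcing with $\bE^\alpha$, which changes neither these posets, nor $\alpha^{++}$, nor the equality $2^\alpha=\alpha^+$.

Let $\bP$ be the Easton support iteration of length $\kappa$ which forces with $\bQ^\alpha(\tau_\alpha)$ at each inaccessible $\alpha<\kappa$. Here $\tau_\alpha=\tau$ if $\ell(\alpha)$ is a pair $(\tau,\dot w)$ with $\tau<\alpha^{++}$, and $\tau_\alpha=0$ otherwise. Fix a generic $H\subseteq\bP$ and let $V'=V[H]$. Posets written without a superscript are the ones at $\kappa$, as computed in $V'$.

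\begin{lemma}[Cardinal arithmetic]
\label{arith}
Let $V^*$ be a generic extension of $V'$ by $\bQ(\tau)$, by $\bA\times\bE\times\bM(\tau)$, or by $\bQ(\tau)\times\Add(\kappa^+,1)^{V'}$. Let $a$ be the $\bA$-generic. Then $V^*$ has the same cofinalities as $V$, and the same $\kappa$-sequences of ordinals as $V'[a]$. In $V^*$, $\Diamond_\alpha$ holds for every inaccessible $\alpha<\kappa$, and for infinite $\nu$,
\begin{equation}
\tag{$\dagger$}
2^\nu=\begin{cases}\nu^{++}&\text{if $\nu=\alpha^{+k}$ for some $V$-inaccessible $\alpha\leq\kappa$ and $k<\omega$,}\\ \nu^+&\text{otherwise.}\end{cases}
\end{equation}
In particular, the weak GCH holds.
\end{lemma}

\begin{proof}
The forcing at $\alpha\leq\kappa$ is $\alpha$-closed and has size $\alpha^{+\omega+1}$. For every $k<\omega$ it is the product of an $\alpha^{+k+1}$-cc poset of size $\alpha^{+k+2}$ and an $\alpha^{+k+1}$-closed poset. So the claims about cofinalities and $(\dagger)$ follow from Easton's lemma and the usual count of names for Easton iterations over a model of GCH.

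The case $k=0$ shows that all the $\alpha$-sequences of ordinals added at stage $\alpha$ come from $\bA^\alpha$. Later stages add no subsets of $\alpha$, and $\bA^\alpha$ forces $\Diamond_\alpha$.
\end{proof}

We define two objects in $V'$. Let $\alpha<\kappa$ be inaccessible, and let $a^\alpha$ and $r^\alpha$ be the generics for $\bA^\alpha$ and $\bL^\alpha$ given by $H$.
\begin{itemize}
\item Define $c_\alpha:\power(\alpha)\to2$ by $c_\alpha(x)=1$ iff $x=a^\alpha_\xi$ for some $\xi$ with $r^\alpha(\xi)\cap a^\alpha\neq\emptyset$.
\item Suppose that $\ell(\alpha)=(\tau_\alpha,\dot w)$, where $\dot w$ is a $\bP_{\alpha+1}$-name whose value $w$ is a sequence of subsets of $\power(\alpha)$ of length less than $\alpha^{++}$. Then let $u(\alpha)=w$.
\end{itemize}
In all other cases let $c_\alpha=0$ and $u(\alpha)=\emptyset$.

\begin{lemma}[Anticipation]
\label{lift}
Let $\tau<\kappa^{++}$, and let $K=a\times e\times m\times r$ be $\bQ(\tau)$-generic over $V'$. Let $w\in V'[K]$ be a sequence of subsets of $\power(\kappa)$ of length less than $\kappa^{++}$, and let $\zeta<\kappa^{++}$. In $V'[K]$ there are normal measures $U^0,U^1$ on $\kappa$ such that:
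\begin{enumerate}
\item $[u]_{U^i}=w$ for $i=0,1$.
\item For $i=0,1$ and all $\xi<\kappa^{++}$, we have $\{\alpha:c_\alpha(a_\xi\cap\alpha)=1\}\in U^i$ iff $r(\xi)\cap a\neq\emptyset$.
\item $a_\zeta\in U^1\setminus U^0$.
\item $[Z]_{U^0}=[Z]_{U^1}$ for every $Z=\la Z_\alpha:\alpha<\kappa\ra\in V'[\la a_\xi:\xi\neq\zeta\ra]$ with $Z_\alpha\subseteq\mathcal H(\alpha^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Silver's master condition argument. Choose a $\bP*\dot\bQ(\tau)$-name $\dot w\in V$ for $w$. Choose a large $\theta\geq\kappa^{+\omega+1}$ and $j:V\to M$ as above, with $j(\ell)(\kappa)=(\tau,\dot w)$. Then $j(\bP)=\bP*\dot\bQ(\tau)*\dot\bS$. The model $M[H][K]$ is closed under $\theta$-sequences in $V'[K]$, and $M$ has no inaccessible in $(\kappa,\theta]$. Hence $\bS*j(\dot\bA)$ is $\theta^+$-closed in $V'[K]$.

Force with $\bS$ over $V'[K]$ and lift $j$ to $V'$. The union of $j''a$ is a condition in $j(\bA)$, and it says nothing about the point $(j(\zeta),\kappa)$. Force further to obtain a generic $a^0\subseteq j(\bA)$ which contains this condition and gives that point the value $0$. Let $a^1$ result from $a^0$ by changing this one value. Both generics produce the same model $M^*$, and they give lifts $j_0,j_1:V'[a]\to M^*$. The two lifts agree on $V'[\la a_\xi:\xi\neq\zeta\ra]$.

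Let $U^i=\{A\subseteq\kappa:\kappa\in j_i(A)\}$. By $\theta^+$-closure, $U^i\in V'[K]$. It is a normal measure there, because $V'[K]$ and $V'[a]$ have the same $\kappa$-sequences of subsets of $\kappa$. Clause (3) is immediate. Clause (2) holds since $j_i(a_\xi)\cap\kappa=a_\xi$, and since the generic at stage $\kappa$ of $j(\bP)$ is $K$.

Let $k_i$ be the factor map from the ultrapower of $V'[a]$ by $U^i$ into $M^*$. Its range contains every subset of $\kappa$, and so includes $\mathcal H(\kappa^+)$. It also contains a bijection between $\power(\kappa)$ and $\kappa^{++}$, and so includes $\kappa^{++}$. The sets $j_i(u)(\kappa)=w$ and $j_i(Z)(\kappa)$ belong to the range, and their transitive closures are included in it. Hence $k_i^{-1}$ fixes them. So $[u]_{U^i}=w$ and $[Z]_{U^i}=j_i(Z)(\kappa)$, which proves (1) and (4).
\end{proof}

Call a sequence $w$ of normal measures on $\alpha\leq\kappa$ \emph{$u$-coherent} if $[u\uhr\alpha]_{w(\sigma)}=w\uhr\sigma$ for all $\sigma\in\dom(w)$. For $\alpha<\kappa$, let $\vec U(\alpha)=u(\alpha)$ if this is a $u$-coherent sequence on $\alpha$, and let $\vec U(\alpha)=\emptyset$ otherwise.

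\begin{lemma}[Coherence]
\label{coh}
In a model $V^*$ as in Lemma \ref{arith}, let $w$ be a $u$-coherent sequence on $\kappa$. Setting $\vec U(\kappa)=w$ gives a coherent sequence.
\end{lemma}

\begin{proof}
Let $\alpha\leq\kappa$ and $\sigma<o(\alpha)$. The ultrapower by $U(\alpha,\sigma)$ contains $V^*_{\alpha+1}$, and the image of $u\uhr\alpha$ agrees with $u$ below $\alpha$. Its value at $\alpha$ is $\vec U(\alpha)\uhr\sigma$. So the ultrapower recognizes this value as $u$-coherent, and $[\beta\mapsto\vec U(\beta)]_{U(\alpha,\sigma)}=\vec U(\alpha)\uhr\sigma$.
\end{proof}

The following lemma supplies clauses $(a)$ and $(b)$ of both theorems.

\begin{lemma}[The length of the sequence]
\label{length}
Let $V^*$ and $\vec U$ be as in Lemma \ref{coh}, with $\cf(o(\kappa))=\kappa^+$. Let $G\subseteq\bR$ be generic over $V^*$. In $V^*[G]$, $(\dagger)$ holds and $\kappa$ is strongly inaccessible. Moreover:
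\begin{enumerate}
\item[$(a)$] If $o(\kappa)=\kappa^+$, then some condition forces $\Phi_\lambda$ for all regular uncountable $\lambda\neq\kappa$.
\item[$(b)$] If $o(\kappa)=\kappa^+\cdot\kappa^+$ (ordinal product), then $\kappa$ is Mahlo.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion was noted after Facts \ref{facts}.

$(a)$ Force above the condition with empty stem and top set $\{\alpha:o(\alpha)<\alpha^+\}$. Successor cardinals are covered by $(\dagger)$ and Proposition \ref{succ}. A regular limit cardinal $\lambda\neq\kappa$ of $V^*[G]$ is inaccessible in $V$, so $\lambda<\kappa$. It is not a limit point of $C$, as all of those are singular. By Facts \ref{facts}(3), its subsets lie in an extension of $V^*$ by a forcing of size less than $\lambda$. Such a forcing preserves $\Diamond_\lambda$, so $\Phi_\lambda$ holds.

$(b)$ The set $\{\alpha:\cf(o(\alpha))=\alpha^+\}$ belongs to $U_\tau$ whenever $\tau$ has the form $\kappa^+\cdot(\iota+1)$. By Lemma \ref{clubs} it meets $C$ in a stationary set, and this set consists of regular cardinals by Facts \ref{facts}(4).
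\end{proof}

\section{Failure of weak diamond under the weak GCH}
\label{failure}

In this section we prove Theorem \ref{mtA}. Let $\rho$ be $\kappa^+$ or $\kappa^+\cdot\kappa^+$. Fix an $\bE$-generic $e$ over $V'$, and work over $V'[e]$.

Let $m$ be a generic or a condition for $\bM(\tau)$, with $m(\xi)=(n_\xi,x_\xi)$. For $\sigma\leq\tau$ let $m|\sigma$ be the function $\xi\mapsto(n_\xi,x_\xi\uhr\sigma)$. This operation is a projection from $\bM(\tau)$ onto $\bM(\sigma)$, so it sends generics to generics.

The key point is that a row is generic as soon as it obeys the entries given by the functions $x_\xi$. It does not matter how its other entries are computed.

\begin{lemma}[Rows are generic]
\label{rows}
Let $\dot r\in V'[e]$ be an $\bM(\tau+1)$-name of a function in $\prod_{\xi<\kappa^{++}}N_\xi$. Suppose it is forced that $\dot r(\xi)=x_\xi(\tau)$ whenever $\tau\in\dom(x_\xi)$. If $m$ is $\bM(\tau+1)$-generic over $V'[e]$, then $(m|\tau)\times\dot r[m]$ is $\bM(\tau)\times\bL$-generic over $V'[e]$.
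\end{lemma}

\begin{proof}
Let $D\subseteq\bM(\tau)\times\bL$ be dense open, and let $p_0\in\bM(\tau+1)$. By $\kappa^+$-closure, choose $p_0\leq p_1\leq\cdots$ so that $p_{k+1}$ decides $\dot r\uhr\dom(p_k)$. Then $p=\bigcup_kp_k$ forces $\dot r\uhr\dom(p)=q$ for some $q\in\bL$.

Choose $(p',q')\in D$ extending $(p|\tau,q)$, with $\dom(p')=\dom(q')$. Extend $p$ to a condition $p^*$ with domain $\dom(p')$ as follows. If $\xi\notin\dom(p)$ and $p'(\xi)=(n,x)$, let
\[
p^*(\xi)=\bigl(n,\ x\cup\{(\tau,q'(\xi))\}\bigr).
\]
Then $p^*$ forces $p'\subseteq\dot m|\tau$ and $q'\subseteq\dot r$. Hence the filter of conditions contained in $(m|\tau,\dot r[m])$ meets $D$.
\end{proof}

In $V'[e]$ we define, by recursion on $\tau<\rho$:
\begin{itemize}
\item an $\bM(\tau)\times\bL\times\bA$-name $\dot U_\tau$ of a normal measure on $\kappa$;
\item an $\bM(\tau+1)$-name $\dot r_\tau$ which satisfies the hypothesis of Lemma \ref{rows}.
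\end{itemize}

Suppose these are defined below $\tau$, and let $m\times a$ be $\bM(\tau)\times\bA$-generic. For $\sigma<\tau$ let $r_\sigma=\dot r_\sigma[m|(\sigma+1)]$. By Lemma \ref{rows}, and since $a$ is generic over $V'[e][m]$, the triple $(m|\sigma)\times r_\sigma\times a$ is generic over $V'[e]$. Let $U_\sigma$ be the value of $\dot U_\sigma$ under this triple. The sequence $\la U_\sigma:\sigma<\tau\ra$ belongs to $V'[e][m\times a]$.

By Lemma \ref{lift} and the maximum principle, we can choose $\dot U_\tau$ so that the following is forced, where $r$ denotes the $\bL$-generic:
\begin{gather}
[u]_{U_\tau}=\la U_\sigma:\sigma<\tau\ra,\label{e1}\\
\{\alpha:c_\alpha(a_\xi\cap\alpha)=1\}\in U_\tau\iff r(\xi)\cap a\neq\emptyset\qquad(\xi<\kappa^{++}).\label{e2}
\end{gather}

To define $\dot r_\tau$, let $m$ be $\bM(\tau+1)$-generic with $m(\xi)=(n_\xi,x_\xi)$. We specify $r_\tau(\xi)$ by recursion on $\xi$. If $\tau\in\dom(x_\xi)$, let $r_\tau(\xi)=x_\xi(\tau)$. Otherwise, look for $b\in N_\xi$ and $(p,q)\in\bM(\tau)\times\bL$ such that $p\subseteq(m|\tau)\uhr\xi$, $q\subseteq r_\tau\uhr\xi$, and, over $V'[e]$,
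\begin{equation}
\label{e3}
(p,q,\emptyset)\Vdash\ \bigl(n_\xi[\dot a]\in\dot U_\tau\iff b\cap\dot a\neq\emptyset\bigr).
\end{equation}
Let $r_\tau(\xi)$ be the least such $b$ in a fixed well ordering, or $\emptyset$ if there is none. This completes the recursion.

Now let $m\times a$ be $\bM(\rho)\times\bA$-generic over $V'[e]$, and put $V^*=V'[e][m\times a]$. Evaluate $r_\tau$ and $U_\tau$, for $\tau<\rho$, as above. All the models involved have the same $\kappa$-sequences of ordinals as $V'[a]$. So each $U_\tau$ is a normal measure in $V^*$. By \eqref{e1}, the sequence $\la U_\tau:\tau<\rho\ra$ is $u$-coherent. Let $\vec U$ be the coherent sequence given by Lemma \ref{coh}.

\begin{claim}[Every trace is a column]
\label{trace}
In $V^*$, for every $A\subseteq\kappa$ there is $\xi<\kappa^{++}$ such that for all $\tau<\rho$,
\[
A\in U_\tau\iff r_\tau(\xi)\cap a\neq\emptyset .
\]
\end{claim}

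\begin{proof}
Since $A\in V'[a]$, we have $A=n[a]$ for a sequence $n\in V'$ of antichains of $\bA$. In $V'[e]$ choose, for each $\tau<\rho$, a maximal antichain $I_\tau\subseteq\bM(\tau)\times\bL\times\bA$ of conditions which decide $n[\dot a]\in\dot U_\tau$. Each $I_\tau$ has size at most $\kappa^+$, and so does $\rho$. Hence there is $\eta<\kappa^{++}$ such that $n\in{}^\kappa N_\eta$, and the conditions in all the $I_\tau$ mention only coordinates below $\eta$. By genericity of $m$, there is $\xi\geq\eta$ with $m(\xi)=(n,\emptyset)$.

Fix $\tau<\rho$ and let $g$ be the generic filter $(m|\tau)\times r_\tau$. Consider the triples $(p,q,t)\in I_\tau$ with $(p,q)\in g$. Their third coordinates are pairwise incompatible. By genericity of $g$ they form a maximal antichain of $\bA$, and this antichain is contained in $\Add(\kappa,\xi)$. As $\bA$ is $\kappa^+$-cc in $V'[e][g]$, there are at most $\kappa$ such triples. By closure, the set of these triples belongs to $V'[e]$.

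Let $(p^*,q^*)$ be the coordinatewise union of their first two coordinates. It is a condition, with $p^*\subseteq(m|\tau)\uhr\xi$ and $q^*\subseteq r_\tau\uhr\xi$. Let $b$ be the set of third coordinates of those triples which force $n[\dot a]\in\dot U_\tau$. Then $b\in N_\xi$, and $b$ and $(p^*,q^*)$ satisfy \eqref{e3}.

So the search in the definition of $r_\tau(\xi)$ succeeds. Thus \eqref{e3} holds for $b=r_\tau(\xi)$ and some $(p,q)\in g$, and the equivalence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mtA}]
Given $A\subseteq\kappa$ in $V^*$, take $\xi$ from Claim \ref{trace}. By \eqref{e2}, each $U_\tau$ contains either both of the sets $A$ and $\{\alpha:c_\alpha(a_\xi\cap\alpha)=1\}$, or neither of them. Hence
\[
\{\alpha:\ c_\alpha(a_\xi\cap\alpha)=1\Leftrightarrow\alpha\in A\}\in F(\kappa).
\]
By Lemma \ref{transfer}, $\Phi_\kappa$ fails after forcing with $\bR$ over $V^*$. The remaining assertions follow from Lemmas \ref{arith} and \ref{length}, with $\rho=\kappa^+$ for $(a)$ and $\rho=\kappa^+\cdot\kappa^+$ for $(b)$.
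\end{proof}

\section{Weak diamond without diamond}
\label{sep}

We turn to Theorem \ref{mtB}. This time the measures are chosen so that a Cohen set carries one free bit at unboundedly many of them.

Let $\rho$ be as before, and fix an increasing sequence $\la\tau_\iota:\iota<\kappa^+\ra\in V$ of nonzero ordinals, cofinal in $\rho$. Let $K$ be $\bQ(0)$-generic over $V'$, with $\bA$-part $a$. In $V'[K]$, for each $u$-coherent $w$ on $\kappa$ of length less than $\rho$, and each $\zeta<\kappa^+$, fix measures $U^0(w,\zeta)$ and $U^1(w,\zeta)$ as in Lemma \ref{lift}.

Let $\bT$ be the tree ${}^{<\kappa^+}(\kappa^+\times2)$ of $V'$, which is equivalent there to $\Add(\kappa^+,1)$. Let $t:\kappa^+\to\kappa^+\times2$ be $\bT$-generic over $V'[K]$, and put $V^*=V'[K][t]$. Define $U_\tau$ by recursion. Writing $w=\la U_\sigma:\sigma<\tau\ra$, let
\[
U_\tau=\begin{cases}U^\varepsilon(w,\zeta)&\text{if $\tau=\tau_\iota$ and $t(\iota)=(\zeta,\varepsilon)$,}\\ U^0(w,0)&\text{if $\tau$ is not of the form $\tau_\iota$.}\end{cases}
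\]
Each $w$ is determined by a proper initial segment of $t$. So it lies in $V'[K]$, and the recursion makes sense. The resulting sequence is $u$-coherent. Let $\vec U$ be given by Lemma \ref{coh}, and let $\bR$ be its Radin forcing.

For a nonempty $u$-coherent $w$ on $\kappa$, let $\bR(w)$ denote the Radin forcing at $\kappa$ in which $w$ takes the place of $\vec U(\kappa)$.

\begin{claim}[A Cohen set predicts]
\label{predict}
Over $V^*$, $\bR$ forces $\Phi_\kappa$.
\end{claim}

\begin{proof}
Work in $V^*$. Let $\dot c$ name a function from ${}^{<\kappa}2$ to $2$. For inaccessible $\alpha<\kappa$ and $Y\subseteq V^*_\alpha$, let $\dot y_{\alpha,Y}$ name the characteristic function, on $\alpha$, of the set
\[
\{\beta<\alpha:(s,\beta)\in Y\text{ for some }\gamma\in C\cap\alpha\text{ and }s\in G_\gamma\}.
\]
Define
\[
Z_\alpha=\{(s,Y,\varepsilon):\ s\in\bR_\alpha,\ Y\subseteq V^*_\alpha,\ s\Vdash^*\dot c(\dot y_{\alpha,Y})=\varepsilon\},
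\]
and let $Z_\alpha=\emptyset$ for other $\alpha$. By Facts \ref{facts}(1), for each $Y$ there are densely many $s\in\bR_\alpha$ with $(s,Y,\varepsilon)\in Z_\alpha$ for some $\varepsilon$.

The sequence $Z=\la Z_\alpha:\alpha<\kappa\ra$ is coded by a subset of $\kappa$. So it lies in $V'[a]$ and depends on at most $\kappa$ of the sets $a_\xi$. Choose $\zeta<\kappa^+$ with $Z\in V'[\la a_\xi:\xi\neq\zeta\ra]$, and let $g$ be the characteristic function of $a_\zeta$. We show that $g$ is forced to be a weak diamond function for $\dot c$.

Let $s_0\fr A_0$ be a condition, $\dot f$ a name of an element of ${}^\kappa2$, and $\dot D$ a name of a club. Take $B$ from Lemma \ref{clubs}. Let $A\in F(\kappa)$ be a subset of $A_0$ and of the set $A^*$ from that lemma. Let it also be a subset of the set given by Lemma \ref{local} for the sentences $\dot f(\beta)=1$ (where $\beta<\alpha$) and $\dot c(\dot y_{\alpha,Y})=\varepsilon$. Put
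\[
Y=\{(s,\beta):\ \max s\text{ is above both $\beta$ and $s_0$, and }s\Vdash^*\dot f(\beta)=1\}.
\]
By Lemma \ref{local}(2), $s_0\fr A$ forces that
\begin{equation}
\label{e4}
\dot f\uhr\alpha=\dot y_{\alpha,Y\cap V^*_\alpha}\quad\text{for every limit point $\alpha$ of $C$ above $s_0$.}
\end{equation}
This describes $\dot f\uhr\alpha$ using only $Y\cap V^*_\alpha$, so the value $g(\alpha)$ is still free.

The objects $Z$, $Y$, $s_0$ and $A$ all belong to $V'[K]$. In that model, define a one step extension of each $t_0\in\bT$ as follows. Let $\iota$ be the length of $t_0$, and let $w$ be the sequence of length $\tau_\iota$ which $t_0$ determines. By Lemma \ref{lift}(4), the set
\[
Z_w=[Z]_{U^0(w,\zeta)}=[Z]_{U^1(w,\zeta)}
\]
is well defined. In both ultrapowers, $\alpha\mapsto\bR_\alpha$ represents $\bR(w)$. Suppose that $A$ belongs to every measure in $w$. Then $s_0\fr A\in\bR(w)$. By \L o\'s's theorem, there are an extension $s\fr(\kappa,b)$ of this condition in $\bR(w)$, and $\varepsilon<2$, such that
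\[
(s\fr(\kappa,b),\,Y,\,\varepsilon)\in Z_w .
\]
Extend $t_0$ by the pair $(\zeta,\varepsilon)$. If the supposition fails, extend $t_0$ arbitrarily.

By genericity, $t$ follows this rule at unboundedly many $\iota<\kappa^+$. The supposition holds for all initial segments of $t$, because $A\in F(\kappa)$. Take such an $\iota$ large enough that $B\in U_{\tau_\iota}$, and let $s,b,\varepsilon$ be the objects chosen for $t\uhr\iota$. Then $U_{\tau_\iota}=U^\varepsilon(w,\zeta)$. By Lemma \ref{lift}(3) and \L o\'s's theorem, $U_{\tau_\iota}$-almost every $\alpha$ satisfies
\[
\alpha\in A\cap B,\quad o(\alpha)>0,\quad g(\alpha)=\varepsilon,\quad(s\fr(\alpha,b\cap\alpha),\,Y\cap V^*_\alpha,\,\varepsilon)\in Z_\alpha .
\]
Fix such an $\alpha$. The condition $s\fr(\alpha,b\cap\alpha)\fr A$ extends $s_0\fr A$, and it forces $\alpha\in\dot D$ by Lemma \ref{clubs}. By \eqref{e4} and Lemma \ref{local}(1), it also forces $\dot c(\dot f\uhr\alpha)=\varepsilon=g(\alpha)$.
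\end{proof}

\begin{proof}[Proof of Theorem \ref{mtB}]
Force with $\bR$ over $V^*$. Claim \ref{predict} gives $\Phi_\kappa$. In $V^*$ we have $o(\kappa)=\rho<\kappa^{++}=2^\kappa$, so $\Diamond_\kappa$ fails by Lemma \ref{woodin}. The rest follows from Lemmas \ref{arith} and \ref{length}.
\end{proof}

\section{Conclusions and Open Problems}
\label{open}

The continuum function $(\dagger)$ is compatible with each of the three possible patterns at a strongly inaccessible $\kappa$:
\[
\begin{array}{l|c|c}
\text{model}&\Diamond_\kappa&\Phi_\kappa\\ \hline
V^*\text{, where $\kappa$ is measurable}&\text{holds}&\text{holds}\\
\text{Theorem \ref{mtB}}&\text{fails}&\text{holds}\\
\text{Theorem \ref{mtA}}&\text{fails}&\text{fails}
\end{array}
\]
In particular, the equality $2^\kappa=2^{\kappa^+}$ in the theorem of \cite{BGH} is not a necessary feature of a model of $\neg\Phi_\kappa$. On the other hand, for Radin forcing with coherent sequences, the inequality $2^\kappa>\kappa^+$ alone does not give $\neg\Phi_\kappa$.

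Two stronger statements remain unproved. They are Questions 1.4 and 1.3 of \cite{GS}.

\begin{question}
Can $\Phi_\kappa$ fail at a strongly inaccessible cardinal under GCH? Can it fail at a weakly compact cardinal?
\end{question}

Both are open even for $\Diamond_\kappa$, and Radin forcing is not expected to settle them. For Radin forcing with a measure sequence, $\Diamond_\kappa$ holds in the extension if the ground model satisfies GCH and $\kappa$ stays regular. This is a theorem of Cummings and Magidor, quoted in \cite{BZ2}. The same conclusion holds if $\kappa$ stays weakly compact, \cite{BZ1}. In our models $2^\alpha=\alpha^{++}$ on a tail of the Radin club.

The proof of Claim \ref{trace} uses the fact that there are only $\kappa^+$ measures. The reflection theorem of \cite{BN} requires a sequence whose length has cofinality at least $\kappa^{++}$. This suggests:

\begin{question}
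Is it consistent with the weak GCH that $\kappa$ is strongly inaccessible, every stationary subset of $\kappa$ reflects, and $\Phi_\kappa$ fails?
\end{question}

\end{document}
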